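\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\fui}{\varphi}
\newcommand{\sop}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Exponential convergence and hyperbolicity]{Hyperbolicity is typically
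necessary for exponential convergence of the Lax-Oleinik semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the exponential convergence theorems of Iturriaga and
S\'anchez-Morgado, in every dimension and with no assumption on the Aubry set.
For a generic $C^\infty$ potential, and also for almost every one, the solutions
of a time-periodic Hamilton-Jacobi equation converge exponentially to periodic
states if and only if the Aubry set is a hyperbolic periodic orbit. In finite
regularity the typical rate is either exponential or at best polynomial. For
every potential, exponential convergence that is uniform under small smooth
perturbations is equivalent to the Aubry set being a hyperbolic periodic orbit.
The autonomous versions hold with equilibria in place of periodic orbits.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, let
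$\mS^1=\R/\Z$, and let $L:TM\times\mS^1\to\R$ be a $C^\infty$ Lagrangian with
Hamiltonian $H$. Our standing hypotheses are the following.
\begin{enumerate}
\item {\em Convexity}. $L_{vv}$ is positive definite.
\item {\em Superlinearity}. $L(x,v,t)/|v|\to\infty$ uniformly as $|v|\to\infty$.
\item {\em Completeness}. $|H_t|\le C(1+|H|)$, so that the Euler-Lagrange flow
is complete and remains so when a potential is added.
\end{enumerate}
We treat two cases together. In the {\em periodic case} we put
$X=M\times\mS^1$. In the {\em autonomous case} $L$ does not depend on $t$, we put
$X=M$, and the words ``periodic orbit'' always mean ``equilibrium''.

Fix $3\le k\le\infty$. For $V\in C^k(X)$ let $c(V)$ be the critical value of
$L+V$, and consider the equation
\begin{equation}\label{hj}
u_t+H(x,d_xu,t)-V=c(V).
\end{equation}
A {\em solution} is a continuous viscosity solution on $M\times[0,\infty[$. A
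{\em periodic state} is a solution that is $N$-periodic in $t$ for some $N\in\N$.
In the autonomous case periodic states are stationary, by Fathi's convergence
theorem \cite{F}.

A {\em rate} is a positive nonincreasing function $\ep$ on $[1,\infty[$. It is
{\em rapid} if $\ep(t)=O(t^{-j})$ for every $j$. We say that $V$ {\em converges at
rate} $\ep$ if for each solution $v$ there are a periodic state $u$ and $K>0$
such that
\[\|v(\cdot,t)-u(\cdot,t)\|_\infty\le K\ep(t),\qquad t\ge1.\]
The convergence is {\em uniform on} $\cU\subset C^k(X)$ if the same $K$ and the
same period $N$ serve for all $V\in\cU$ and all $v$. Finally, let
\[\cH=\{V\in C^k(X):\text{the Aubry set of $L+V$ is one hyperbolic periodic
orbit}\}.\]
A Borel subset of $C^k(X)$ is {\em prevalent} if some compactly supported
probability gives full measure to all its translates \cite{HSY}. Prevalent sets
are dense.

\begin{teorema}\label{A}
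If $k=\infty$ let $\ep$ be any rapid rate. If $k<\infty$ let
$\ep(t)=t^{-\kappa}$, for a suitable $\kappa$ depending only on $k$ and $d$.
\begin{enumerate}
\item For each $V$ in a prevalent subset of $C^k(X)$, either $V\in\cH$ and all
solutions converge exponentially, or there is a solution $v$ such that, for every
periodic state $u$,
\[\lim_{t\to\infty}\frac{\|v(\cdot,t)-u(\cdot,t)\|_\infty}{\ep(t)}=\infty.\]
\item The potentials outside $\cH$ that converge at rate $\ep$ form a meager set.
\end{enumerate}
\end{teorema}

If the convergence is stable, there is no exceptional set.

\begin{teorema}\label{B}
For every $V_0\in C^k(X)$ the following are equivalent.
\begin{itemize}
\item[(a)] $V_0\in\cH$.
\item[(b)] Convergence is uniform, at an exponential rate, on a neighborhood of
$V_0$.
\item[(c)] Convergence is uniform, at a rapid rate, on a neighborhood of $V_0$.
\end{itemize}
\end{teorema}

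Nor is there one if the Aubry set is already known to be periodic.

\begin{teorema}\label{C}
If the Aubry set of $L+V$ is a finite union of periodic orbits and all solutions
converge exponentially to periodic states, then these orbits are hyperbolic.
\end{teorema}

Some restriction is needed in these statements: in Remark \ref{anosov} all
solutions converge exponentially and the Aubry set projects onto $M$.

In the periodic case, Ma\~n\'e's conjecture \cite{Ma} in its Aubry set form says
that $\cH$ is dense. Since $\cH$ is open (Proposition \ref{direct}), Theorem
\ref{A} turns the conjecture into a statement about the equation \eqref{hj} alone.

\begin{corollary}
In the periodic case, for each $3\le k\le\infty$, Ma\~n\'e's conjecture holds for
$L$ in the $C^k$ topology if and only if, for a residual set of $V\in C^k(X)$,
all solutions of \eqref{hj} converge exponentially to periodic states.
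\end{corollary}

Du, Su and Thieullen \cite{DST} recently proved the conjecture in the $C^2$
topology. We do not decide it for $k\ge3$, and our $\kappa$ is not claimed to be
optimal.

Exponential convergence was proved by Iturriaga and S\'anchez-Morgado \cite{IS}
when the Aubry set consists of finitely many hyperbolic equilibria, and by
S\'anchez-Morgado \cite{S}, on the torus, when it consists of finitely many
hyperbolic periodic orbits of a time-periodic flow; see also \cite{W}. The
implication (a)$\Rightarrow$(b) is a uniform version of their results for a single
orbit, and its proof follows their ideas. Theorem \ref{C} is the converse under
their hypothesis of periodicity. The lower bounds known to us also start from a
given structure of the Aubry set. The closest is the bound $1/t$ for autonomous
systems with a nonconstant hyperbolic closed orbit, found by Wang and Yan
\cite{WY} in an example and by Chen and Zhu \cite{CZ} in general. Likewise,
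Contreras and Iturriaga \cite{CI} obtain generic hyperbolicity of a minimizing
orbit once it is known to be periodic. The main point of Theorems \ref{A} and
\ref{B} is that periodicity is deduced from the rate.

The argument is as follows. Fast convergence produces closed curves of lengths $n$
and $n+N$ with very small action. For almost every potential, such curves are
distributed almost exactly like the Mather measure. Each of them visits a ball an
integer number of times, so the measure of the ball is almost a multiple of $1/N$.
This forces the measure to be periodic. The use of the convexity of $c$ goes back
to Ma\~n\'e \cite{Ma}. Its second derivative is used for random Hamilton-Jacobi
equations by Khanin and Zhang \cite{KZ}, and random series like ours appear in
ergodic optimization \cite{BZ,HKL}. For quantitative stability of Mather measures
in another setting see \cite{SZZ}.

\section{Preliminaries on weak KAM theory}

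The facts recalled before Lemma \ref{graph} are standard
\cite{M,Ma,F,B1,B2,CIS}. Their constants, and those of Lemma \ref{graph}, are
uniform for $V$ in a $C^2$ ball. Throughout, $C$ denotes a positive constant that
may change from line to line.

The {\em action} of $\ga:[s,t]\to M$ is
\[A(\ga)=\int_s^t\bigl(L+V+c(V)\bigr)(\ga(\tau),\dot\ga(\tau),\tau)\,d\tau,\]
and $F_{s,t}(x,y)$ is its minimum over the curves from $x$ to $y$. We write $F^V$
when the potential has to be shown; it depends continuously on $V$. By a
{\em minimizer} we mean a curve realizing $F_{s,t}$ with $t-s\ge1$. Minimizers are
extremals, and their speed is bounded by a constant $\Lambda\ge1$. For $t-s\ge1$
the functions $F_{s,t}$ are uniformly bounded and uniformly Lipschitz. If a
minimizer from $x$ to $y$ has momentum $p(\tau)$, then in local charts
\begin{multline}\label{var}
F_{s,t}(x',y')\le F_{s,t}(x,y)-p(s)(x'-x)+p(t)(y'-y)\\
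+C\bigl(|x'-x|^2+|y'-y|^2\bigr).
\end{multline}

A {\em closed curve} has equal endpoints, and its length (that is, its duration)
is a positive integer. In the autonomous case any real length $\ge1$ is allowed. A
{\em loop} is a closed curve $\ga:[0,n]\to M$, $n\in\N$, that is a minimizer on
each interval $[j,j+1]$. Closed curves are extended periodically.

The number $-c(V)$ is the minimum of $\int(L+V)$ over the closed probability
measures. This class does not depend on $V$, and it contains the measures carried
by closed curves. Hence $c$ is convex and $1$-Lipschitz for the uniform norm, and
closed curves have nonnegative action. The minimizing measures are the
{\em Mather measures}. They are invariant under the flow.

Equation \eqref{hj} has a Lipschitz $1$-periodic solution $w$. The {\em excess}
\[A(\ga)-w(\ga(t),t)+w(\ga(s),s)\]
of $\ga:[s,t]\to M$ is nonnegative and additive. It equals $A(\ga)$ on closed
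curves and is uniformly bounded on minimizers. The projected Aubry set consists of
the points $(x,t)$ with $\liminf_{n\to\infty}F_{t,t+n}(x,x)=0$, and $\cA_0\subset
M$ denotes its slice at $t=0$. The Aubry set is a compact invariant Lipschitz graph
over its projection. Its orbits have zero excess for every choice of $w$, and the
invariant probabilities that it carries are exactly the Mather measures.

Solutions are given by the Lax-Oleinik formula
\[v(y,t)=\min_x\bigl(v(x,0)+F_{0,t}(x,y)\bigr),\]
so the uniform distance between two solutions is nonincreasing in $t$. For large
$C$, the solution with initial value $C\dist(x,\cdot)$ equals $F_{0,t}(x,\cdot)$
when $t\ge1$.

Let $x\in M$ and $N\in\N$. Put $\Pi=N\N$ in the periodic case. In the autonomous
case we always take $N=1$ and put $\Pi=\,]0,\infty[$. For $t\ge1$ define
\[e(t)=e_{x,N}(t)=\sup_{\tau\in\Pi}\|F_{0,t+\tau}(x,\cdot)-F_{0,t}(x,\cdot)\|_\infty.\]
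This function is nonincreasing, and every $N$-periodic state $u$ satisfies
\begin{equation}\label{state}
e(t)\le2\|F_{0,t}(x,\cdot)-u(\cdot,t)\|_\infty.
\end{equation}
If $x\in\cA_0$, the inequality $F_{0,Nn}(x,x)\le NF_{0,n}(x,x)$ shows that
$F_{0,t}(x,x)$ has lower limit $0$ along $\Pi$. Therefore
\begin{equation}\label{cheap}
F_{0,t}(x,x)\le e(t)\qquad\text{for }x\in\cA_0,\ t\in\Pi,\ t\ge1.
\end{equation}

We shall use the following approximate form of Mather's graph property.

\begin{lemma}\label{graph}
Let $\xi$ be a minimizer on $[t-1,t]$ and $\xi'$ a minimizer on $[t,t+1]$, both
with excess at most $a$. Let $(x,p)$ and $(x',p')$ be their states in $T^*M$ at
time $t$. Then
\[\dist\bigl((x,p),(x',p')\bigr)\le C\bigl(\dist(x,x')+a\bigr)^{1/2}.\]
This remains true if $\xi$ is a minimizer for a potential $V'$ with
$\|V'-V\|_\infty\le a$, its excess being still computed with $V$.
\end{lemma}
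\begin{proof}
We may assume that $\de=\dist(x,x')+a$ is small, and work in a chart. Move the
endpoint of $\xi$, or the initial point of $\xi'$, to $y$. Since excess is
nonnegative, \eqref{var} gives
\begin{align*}
w(y,t)&\le w(x,t)+Ca+p(y-x)+C|y-x|^2,\\
w(y,t)&\ge w(x',t)-Ca+p'(y-x')-C|y-x'|^2.
\end{align*}
Replacing $V$ by $V'$ changes actions over unit time by at most $2a$, so these
inequalities also hold in the second situation. As $w$ is Lipschitz,
\[(p'-p)(y-x)\le C\de+C|y-x|^2.\]
Now take for $y-x$ a small fixed multiple of $p'-p$.
\end{proof}

In particular, the momentum of a loop of action $a$ jumps by at most $C\sqrt a$ at
each integer time. If $F_{0,N}(x,x)=0$, the corresponding minimizer is thus a
periodic extremal contained in the Aubry set.

\begin{proposition}\label{direct}
The set $\cH$ is open, and \emph{(a)} implies \emph{(b)} in Theorem \ref{B}.
\end{proposition}
\begin{proof}
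Let $V_0\in\cH$, with orbit $\ga_0$ of period $q$ ($q=1$ for an equilibrium). By
hyperbolicity there are $\lam>0$ and a neighborhood $U$ of this orbit in
$TM\times\mS^1$ with the following property. For $V$ near $V_0$ the orbit has a
hyperbolic continuation $\ga_V$, and any orbit that stays in $U$ during
$[t-\tau,t+\tau]$ is $Ce^{-\lam\tau}$-close to it at time $t$.

We claim that there are $T\ge1$ and $a_0>0$ such that, for $V$ near $V_0$, every
minimizer on $[t-T,t+T]$ with excess at most $a_0$ is in $U$ at time $t$. If not,
passing to a limit gives an extremal $\xi:\R\to M$ of $L+V_0$ that is not contained
in $U$ and has zero excess for some $1$-periodic solution. Closing up long pieces
of $\xi$ shows that the limit points of $\xi(n)$, as $n\to\pm\infty$, are in
$\cA_0$, hence on $\ga_0$. Joining two of them by an arc of $\ga_0$, we obtain
closed curves through $\xi(0)$ with arbitrarily small action. So $\xi(0)\in\cA_0$.
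By Lemma \ref{graph}, $\xi$ is a translate of $\ga_0$, a contradiction.

By the claim, the Aubry set of $L+V$ lies in $U$, so it is the orbit of $\ga_V$.
Hence $\cH$ is open. Now consider a minimizer on $[0,t]$ with $t$ large. Its excess
is bounded, so some subinterval of length at least $t/C$ carries excess at most
$a_0$. Near the middle of that subinterval there is an interval $[j,j+q]$,
$j\in\N$, on which the minimizer is $Ce^{-t/C}$-close to a translate of $\ga_V$.
We can insert there a period of $\ga_V$, which has zero action. We can also delete
the piece over $[j,j+q]$, whose action is at least $-Ce^{-t/C}$. Since $F$ is
Lipschitz, these two operations give
\[\|F_{0,t+q}-F_{0,t}\|_\infty\le Ce^{-t/C}.\]
Summing over $t+q\N$ and using the Lax-Oleinik formula, we get (b) with $N=q$.
\end{proof}

The next two lemmas will give hyperbolicity of an orbit known to be periodic.
Suppose that $F_{0,N}(x,x)=0$, and let $\ga_0$ be the corresponding periodic
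extremal, with initial momentum $p_0$. Take a chart at $x$ and use $(x,p_0)$ as the
origin of the induced chart of $T^*M$. Since $k\ge3$, the time $N$ map of the
Hamiltonian flow is $C^2$, and so it has the form
\[z\mapsto Pz+O(|z|^2)\]
with $P$ symplectic. Write $\R^{2d}=E^u\oplus E^{cs}$, according to whether the
eigenvalues of $P$ have modulus $>1$ or $\le1$. If $\ga_0$ is not hyperbolic, then
$\dim E^u\le d-1$.

\begin{lemma}\label{ends}
Let $n=mN$, let $\de=|y-x|$ be small, and let $\xi$ be a minimizer from $x$ to $y$
on $[0,n]$. Let $z_j$ be its state at time $jN$. Then $\xi$ extends to a loop of
length $n+N$ and action at most $C\de^2$, and
\[|z_0|^2\le Ce(n),\qquad |z_m|\le C\de,\qquad
|z_j|\le C\bigl(\dist(\xi(jN),x)+\de^2\bigr)^{1/2},\]
where the last bound is used only when $\xi(jN)$ is in the chart. The constants do
not depend on $n$ or $y$.
\end{lemma}
\begin{proof}
Applying \eqref{var} to $\ga_0$ gives
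\begin{align*}
F_{0,n}(x,y')&\le p_0(y'-x)+C|y'-x|^2,\\
F_{0,N}(y',x)&\le-p_0(y'-x)+C|y'-x|^2.
\end{align*}
For $y'=y$ this provides the loop. The sum of the two left sides is nonnegative, so
\[|F_{0,n}(x,y')-p_0(y'-x)|\le C|y'-x|^2.\]
Let $p$ be the momentum of $\xi$. Combining the last bound with \eqref{var} for
$\xi$, we get $(p_0-p(n))(y'-y)\le C\de^2$ whenever $|y'-y|=\de$. Thus
$|z_m|\le C\de$. For $j<m$, the bound on $z_j$ is Lemma \ref{graph} applied to
$\ga_0$ and $\xi$. Finally, by \eqref{var},
\begin{align*}
F_{0,n+N}(x,y)&\le F_{0,N}(x,x')+F_{0,n}(x',y)\\
&\le F_{0,n}(x,y)+(p_0-p(0))(x'-x)+C|x'-x|^2.
\end{align*}
Optimizing in $x'$ gives $e(n)\ge|p(0)-p_0|^2/C$.
\end{proof}

\begin{lemma}\label{neutral}
Let $0<\eta(n)\le n^{-12d-3}$. Suppose that, for large $n\in N\N$, every loop $\ga$
based at $x$, of length at most $2n$ and action at most $\eta(n)$, satisfies
\begin{equation}\label{confined}
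\dist(\ga(jN),x)\le Cn^{-4d-3}\qquad\text{for }0\le jN\le\text{\rm length}(\ga).
\end{equation}
If $\ga_0$ is not hyperbolic, then $e(n)\ge C^{-1}n^{-4d}\eta(n)$ for large
$n\in N\N$.
\end{lemma}
\begin{proof}
Choose $y-x$ orthogonal to the projection of $E^u$ to the configuration space.
Take $\de^2=\eta(n)/C$, with $C$ so large that the loop of Lemma \ref{ends} has
action at most $\eta(n)$. Then
\[\de\le|z_m^{cs}|,\qquad Z:=\max_{j\le m}|z_j|\le Cn^{-2d-3/2}.\]
We have $z_{j+1}=Pz_j+O(Z^2)$. For $0\le j\le n$, the norm of $P^j$ on $E^{cs}$ is
at most $Cn^{2d}$, and the norm of $P^{-j}$ on $E^u$ is at most $C$. Solving
forward on $E^{cs}$ and backward on $E^u$ gives
\[|z_j^{cs}|\le Cn^{2d}(|z_0|+nZ^2),\qquad|z_j^u|\le C(\de+nZ^2).\]
Since $n^{2d+1}Z\to0$, it follows that $Z\le Cn^{2d}(|z_0|+\de)$. If $|z_0|\le\de$,
then
\[\de\le|z_m^{cs}|\le Cn^{2d}|z_0|+Cn^{6d+1}\de^2,\]
and $n^{6d+1}\de\to0$. So in all cases $|z_0|\ge C^{-1}n^{-2d}\de$. The bound
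$|z_0|^2\le Ce(n)$ finishes the proof.
\end{proof}

\section{Reduction to a stable minimizing measure}

Embed $X$ smoothly in $\T^D$, with $D=2d+2$. For $m\in\Z^D\setminus\{0\}$ let
$|m|=\max|m_i|$, and let $\fui_m$ be the restriction to $X$ of
$\cos(2\pi m\cdot z)+\sin(2\pi m\cdot z)$. Fix a nonincreasing function
$\sigma:[1,\infty[\,\to\,]0,1]$ such that $\sum_m\sigma(|m|)|m|^j<\infty$ for all
finite $j\le k$. Put
\[R_m=|m|^{D+1}/\sigma(|m|).\]
Let $\cG$ be the set of $V\in C^k(X)$ for which there is $R>0$ such that, for all
$m$ and all $s\in\R$,
\begin{equation}\label{second}
c(V+s\fui_m)+c(V-s\fui_m)-2c(V)\le RR_ms^2.
\end{equation}

\begin{lemma}\label{prevalent}
The set $\cG$ is prevalent.
\end{lemma}
\begin{proof}
It is a countable union of closed sets. Let the $r_m$ be independent and uniform in
$[-1,1]$. The law of $\sum\sigma(|m|)r_m\fui_m$ is a compactly supported
probability on $C^k(X)$. Fix $V_0$ and let $V=V_0+\sum\sigma(|m|)r_m\fui_m$.

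Fix $m$ and all the coefficients other than $r_m$. As a function of
$s_0=\sigma(|m|)r_m$, the critical value is the restriction of a convex function
$f:\R\to\R$ with $|f'|\le2$. So $f''$ is a positive measure of mass at most $4$.
For $s>0$,
\[f(s_0+s)+f(s_0-s)-2f(s_0)\le s\,f''([s_0-s,s_0+s])\le2s^2f^*(s_0),\]
where $f^*$ is the centered Hardy-Littlewood maximal function of $f''$. The set
$\{f^*>\lam\}$ has Lebesgue measure at most $C/\lam$. Hence the probability that
\eqref{second} fails for this $m$ and some $s$ is at most
\[\frac{C}{RR_m\sigma(|m|)}=\frac CR|m|^{-D-1}.\]
Summing over $m$ and letting $R\to\infty$, we see that $V\in\cG$ almost surely.
\end{proof}

Set
\[b=8d+7,\qquad\eta(n)=\sigma(n^b)\,n^{-3b(D+1)}.\]
The function $\eta$ is nonincreasing and $\eta(n)\le n^{-12d-3}$. For a function
$\psi$ on $X$ and a closed curve $\ga$ of length $T$ we write
$\int_\ga\psi=\int_0^T\psi(\ga(t),t)\,dt$.

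\begin{lemma}\label{stable}
Let $V\in\cG$. Then there is only one Mather measure. Let $\mu$ be its projection
to $X$. If $\ga$ is a closed curve of length $T\le2n$, speed at most $\Lambda$ and
action at most $\eta(n)$, then for every Lipschitz $\psi$
\begin{equation}\label{equid}
\Bigl|\int_\ga\psi-T\mu(\psi)\Bigr|\le Cn^{1-b}\Lip(\psi).
\end{equation}
Moreover, the graph of $\ga$ (its image, in the autonomous case) stays within
$Cn^{-4d-3}$ of $\sop\mu$.
\end{lemma}
\begin{proof}
Let $\mu$ be the projection of some Mather measure, and let
$\nu(\psi)=T^{-1}\int_\ga\psi$. The variational description of $c$ gives
\begin{align*}
c(V-s\fui_m)&\ge c(V)+s\mu(\fui_m),\\
c(V+s\fui_m)&\ge c(V)-A(\ga)/T-s\nu(\fui_m).
\end{align*}
Adding these and using \eqref{second}, we obtain
$s(\mu-\nu)(\fui_m)\le A(\ga)/T+RR_ms^2$ for all $s$. Hence
\begin{equation}\label{fourier}
|(\mu-\nu)(\fui_m)|\le2\bigl(RR_mA(\ga)/T\bigr)^{1/2}.
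\end{equation}
The same computation applies, with $A(\ga)$ replaced by $0$, when $\nu$ is the
projection of a second Mather measure. Then $\nu=\mu$, and uniqueness follows from
the graph property.

Let $\Lip(\psi)=1$. Subtract a constant and extend $\psi$ to $\T^D$, with uniform
norm and Lipschitz constant at most $C$. By Jackson's theorem, $\psi$ is within
$C/J$ of a trigonometric polynomial with frequencies $|m|\le J$, and the
coefficients of this polynomial are bounded by $C$. So \eqref{fourier} gives
\[|(\mu-\nu)(\psi)|\le CJ^{-1}+CJ^{(3D+1)/2}\sigma(J)^{-1/2}\eta(n)^{1/2}.\]
For $J=n^b$ the right side is at most $Cn^{-b}$, which proves \eqref{equid}.

Finally take $\psi=\dist(\cdot,\sop\mu)$. If $\psi$ takes the value $\rho$ along
$\ga$, the bound on the speed gives $\int_\ga\psi\ge\rho^2/C$. Thus
$\rho^2\le Cn^{1-b}=Cn^{-8d-6}$.
\end{proof}

\section{Proof of the results}

\begin{proposition}\label{gap}
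Let $V\in\cG$, $x\in\cA_0$ and $N\in\N$. Suppose that
\begin{equation}\label{fast}
\liminf_{t\to\infty}\frac{e_{x,N}(t)}{t^{-4d}\eta(2t)}=0.
\end{equation}
Then $x$ lies on a hyperbolic periodic orbit. This orbit carries the Mather measure
and its period divides $N$.
\end{proposition}
\begin{proof}
Since $e$ and $\eta$ are nonincreasing, there is a sequence of $n\in N\N$, tending
to infinity, along which
\begin{equation}\label{sequence}
e(n)=o(n^{-4d}\eta(n)).
\end{equation}
From now on $n$ is a large term of this sequence. Fix $\tau\in\Pi$, to be chosen
below. Let $\ga,\ga'$ be minimizers from $x$ to $x$ on $[0,n]$ and $[0,n+\tau]$.
By \eqref{cheap} their actions are at most $\eta(n)$, so Lemma \ref{stable} applies
to both. Letting $n\to\infty$, we see that their base point belongs to $\sop\mu$.
We first show that $\mu$ is carried by a periodic orbit.

\medskip\noindent{\em The periodic case.}
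Take $\tau=N$. Let $\mu_0$ be the probability on $M$ obtained by slicing $\mu$ at
$t=0$, so that $x\in\sop\mu_0$. If $\mu_0$ has an atom, invariance shows that the
atom lies on a periodic orbit, and this orbit carries $\mu$ by uniqueness. Suppose
that $\mu_0$ has no atoms, and choose $r>0$ with $\mu_0(B(x,4r))\le1/(2N)$.

At integer times the two curves occupy at most $3n$ points. So, with $g=r/(20n)$,
there is an interval $[\rho-2g,\rho+2g]\subset[2r,3r]$ containing none of the
distances from these points to $x$. Let $\zeta(y)$ be $1$ for
$\dist(y,x)\le\rho-g$, be $0$ for $\dist(y,x)\ge\rho+g$, and be affine in the
distance in between. Let $\chi$ be the tent function on $\mS^1$ with integral $1$
and support $|t|\le g/\Lambda$. Then $\psi(y,t)=\zeta(y)\chi(t)$ satisfies
$\Lip(\psi)\le Cn^2$.

During each time window $|t-j|\le g/\Lambda$, $j\in\Z$, the function $\zeta$ is
identically $0$ or identically $1$ along each curve. Thus $\int_\ga\psi$ and
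$\int_{\ga'}\psi$ are integers. Subtracting the two instances of \eqref{equid}
gives
\[\dist(N\mu(\psi),\Z)\le Cn^{3-b}.\]
On the other hand, the orbits in the Mather set have speed at most $\Lambda$, so
\[0<\mu_0(B(x,r))\le\mu(\psi)\le\mu_0(B(x,4r))\le1/(2N).\]
For large $n$ these two statements are incompatible.

\medskip\noindent{\em The autonomous case.}
Here we count crossings of a transversal. Let $Y$ be a Lipschitz vector field on
$M$ that gives the velocity on $\sop\mu$. If $Y(x)=0$, then $x$ is an equilibrium
and $\mu=\de_x$ by uniqueness. Suppose that $Y(x)\ne0$. Take coordinates
$(y_1,y')$ centered at $x$ with $Y(x)=\partial_1$, and take $r>0$ such that
$|Y-\partial_1|\le1/20$ on the box $\{|y_1|\le r,\ |y'|\le4r\}$. Let $\Sigma_s$ be
the disc $\{y_1=0,\ |y'|\le s\}$.

The Mather measure is ergodic, being unique. Fix an orbit in its support that is
generic for it. The lower frequency $f_1$ with which this orbit crosses
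$\Sigma_{r/2}$ is positive, because $x\in\sop\mu$. The upper frequency $f_2$ with
which it crosses $\Sigma_{3r}$ is finite, because crossings are at least $r/2$
apart in time. Choose $\tau=\min\{1,1/(2f_2)\}$.

By Lemma \ref{stable}, every point of $\ga$ or $\ga'$ is within $Cn^{-4d-3}$ of
$\sop\mu$. Comparing with the Mather orbit through a nearest point, Lemma
\ref{graph} gives
\begin{equation}\label{velocity}
|\dot\ga-Y(\ga)|\le Cn^{-2d-3/2},
\end{equation}
and the same for $\ga'$. So inside the box both curves have velocity within $1/10$
of $\partial_1$, and they cross $\Sigma_{3r}$ at most $Cn$ times. Hence for
$g=1/(Cn)$ there is an interval $[\rho-2g,\rho+2g]\subset[r,2r]$ that contains no
value of $|y'|$ at these crossings. Define $\zeta(y')$ from $|y'|$ as before, and
let $\chi(y_1)$ be the tent function with integral $1$ and support $[-g,g]$. Put
\[\omega=\zeta(y')\chi(y_1)\,dy_1,\qquad\psi=\omega(Y).\]
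Then $|\omega|\le Cn$ and $\Lip(\psi)\le Cn^2$.

Each visit of $\ga$ or $\ga'$ to $\sop\omega$ is part of a monotone passage from
$y_1=-g$ to $y_1=g$. During the passage $y'$ moves less than $g$, so $\zeta$ is
identically $0$ or identically $1$ on it. The line integrals of $\omega$ over $\ga$
and $\ga'$ are therefore integers. By \eqref{velocity} they differ from
$\int_\ga\psi$ and $\int_{\ga'}\psi$ by at most $Cn^{1/2-2d}$. Now \eqref{equid}
gives $\dist(\tau\mu(\psi),\Z)\to0$. But computing $\mu(\psi)$ along the generic
orbit, passage by passage, gives $f_1\le\mu(\psi)\le f_2$. So $\tau\mu(\psi)$ stays
in $[\tau f_1,1/2]$, a contradiction.

\medskip\noindent{\em Hyperbolicity.}
In both cases $\mu$ is carried by a periodic orbit $\ga_0$ with $\ga_0(0)=x$. Let
$q$ be its least period, with $q=1$ for an equilibrium. At each time its $q$
strands are at distance at least $1/C$ from one another. By Lemma \ref{stable} and
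continuity, any loop $\xi$ based at $x$, of length at most $2n$ and action at most
$\eta(n)$, satisfies
\[\dist(\xi(t),\ga_0(t))\le Cn^{-4d-3}\]
throughout. This holds for all large $n$, and it forces $q$ to divide the length of
$\xi$. In the periodic case we apply this to $\ga$ and $\ga'$ and find that $q$
divides $N$. Thus in both cases $F_{0,N}(x,x)=0$ and \eqref{confined} holds. By
Lemma \ref{neutral} and \eqref{sequence}, $\ga_0$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $k<\infty$, take
\[\sigma(J)=J^{-k-D-1},\qquad\kappa=4d+1+b(k+4D+4).\]
If $k=\infty$, extend $\ep$ by the value $\ep(1)$ to $]0,1[$ and take
\begin{equation}\label{sigma}
\sigma(J)=\min\bigl\{1,\ \ep(J^{1/b}/2)^{1/2}\bigr\},
\end{equation}
which decays faster than any power. In both cases
\begin{equation}\label{compare}
\ep(t)=o\bigl(t^{-4d}\eta(2t)\bigr).
\end{equation}

(1) The set $\cG$ is prevalent, and for $V\in\cH$ Proposition \ref{direct}
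applies. If $V\in\cG\setminus\cH$, some $x\in\cA_0$ does not lie on a hyperbolic
periodic orbit carrying the Mather measure. For this $x$, \eqref{fast} fails for
every $N$. By \eqref{state} and \eqref{compare}, the solution $F_{0,t}(x,\cdot)$
has the required property.

(2) For $N,K\in\N$, let $\cF_{N,K}$ be the set of $V$ for which some $x\in M$
satisfies
\[e_{x,N}(t)\le K\ep(t)\ \ (t\ge1),\qquad F_{0,n}(x,x)\le K\ep(n)\ \ (n\in N\N).\]
The second condition implies $x\in\cA_0$. These sets are closed, because $M$ is
compact. By \eqref{state} and \eqref{cheap}, their union contains every potential
that converges at rate $\ep$. Since $\cH$ is open, it suffices to show that the
closed set $\cF_{N,K}\setminus\cH$ has empty interior.

Suppose that it contains a nonempty open set $\cU$, and pick $V\in\cU\cap\cG$. By
Proposition \ref{gap}, the Mather measure of $L+V$ is carried by a hyperbolic
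periodic orbit $\ga_0$. Let $\fui\ge0$ be a smooth function on $X$ that vanishes
exactly on the projection of this orbit. For small $s>0$ we have $V+s\fui\in\cU$,
the critical value is unchanged, and $\ga_0$ is still a hyperbolic periodic orbit
with zero action. Along closed minimizers whose new action tends to $0$, the
integral of $\fui$ tends to $0$. So the new Aubry set is just $\ga_0$, and
$V+s\fui\in\cH$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{direct}, only (c)$\Rightarrow$(a) remains. By \eqref{state}
there are an open neighborhood $\cU$ of $V_0$, a rapid rate $\ep$ and constants
$N,K$ such that
\begin{equation}\label{uniform}
e_{x,N}(t)\le K\ep(t)\qquad\text{for all }x\in M,\ V\in\cU,\ t\ge1.
\end{equation}
Define $\sigma$ by \eqref{sigma}. By Proposition \ref{gap}, each $V$ in the dense
subset $\cU\cap\cG$ of $\cU$ has an $N$-periodic orbit of zero action. This
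property is closed, so it holds for all $V\in\cU$. Recall that in the autonomous
case these orbits are constant. Below, actions and loops refer to $V_0$ unless we
say otherwise. Fix a finite $\ell\ge3$ such that $\cU$ contains $V_0+\fui$ for all
smooth $\fui$ of small $C^\ell$ norm, and put $\theta=1/(2\ell+2)$.

We claim that, for small $a>0$, every loop $\ga$ of action at most $a$ satisfies
\begin{equation}\label{slow}
\dist(\ga(j+N),\ga(j))\le Ca^\theta,\qquad j\in\Z.
\end{equation}
Let $\beta:X\to[0,1]$ be equal to $1$ on the ball of radius $\rho$ around
$(\ga(j),0)$, be supported in the ball of radius $2\rho$, and satisfy
$\|\beta\|_{C^\ell}\le C\rho^{-\ell}$. For a small fixed $s>0$ the potential
$V=V_0-s\rho^\ell\beta$ belongs to $\cU$. Since $\int_\ga\beta\ge\rho/C$, we can
take $\rho=Ca^{1/(\ell+1)}$ so that $s\rho^\ell\int_\ga\beta>a$. Then the integral
of $L+V+c(V_0)$ along $\ga$ is negative, and hence $c(V)>c(V_0)$.

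Let $\xi$ be an $N$-periodic orbit of zero action for $V$. Its action for $V_0$
over a time $N$ is
\[0\le A(\xi)=s\rho^\ell\int_\xi\beta-N\bigl(c(V)-c(V_0)\bigr).\]
Thus $\xi$ meets $\sop\beta$, and $A(\xi)\le C\rho^\ell$. After an integer shift of
time, $\dist(\xi(j),\ga(j))\le C\rho$. By Lemma \ref{graph}, the state of $\xi$ and
the outgoing state of $\ga$ at time $j$ are within $C\sqrt\rho$. The momentum of
$\ga$ jumps by at most $C\sqrt a$ at integer times, and the Hamiltonian vector
fields for $V$ and $V_0$ differ by $O(\rho)$. Gronwall's inequality gives
\begin{equation}\label{shadow}
\dist(\ga(t),\xi(t))\le C\sqrt\rho,\qquad j\le t\le j+N.
\end{equation}
Since $\xi$ is $N$-periodic, this proves \eqref{slow}. We draw three consequences.

{\em The Aubry set is a union of $N$-periodic orbits.} Let $x\in\cA_0$, and take
long loops $\ga$ based at $x$ whose actions $a$ tend to $0$. By \eqref{slow},
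$\ga(N)\to x$, while $A(\ga|_{[0,N]})\le a+C\dist(\ga(N),x)$. So
$F_{0,N}(x,x)=0$. In the autonomous case \eqref{shadow} shows that $\ga|_{[0,1]}$
converges to a constant, so $x$ is an equilibrium.

{\em There is only one such orbit.} Suppose that $\ga_0$ and $\ga_1$ are two of
them, and let $x=\ga_1(0)$. Their projections to $X$ are disjoint. Take a smooth
$\fui\ge0$ that vanishes along $\ga_0$ and equals $1$ near $(x,0)$. For large
$n\in N\N$ the potential $V=V_0+\ep(n)\fui$ is in $\cU$, and $c(V)=c(V_0)$.
Following $\ga_1$ gives $F^V_{0,n}(x,x)\le Cn\ep(n)$. By \eqref{uniform} there is
then $C_1$ such that
\[F^V_{0,in}(x,x)\le C_1n\ep(n)\qquad\text{for all }i\in\N.\]
Fix $i$, and let $\ga$ realize $F^V_{0,in}(x,x)$. Replacing $\ga$ on each unit
interval by a minimizer for $V_0$ with the same endpoints, we get a loop of action
at most $C_1n\ep(n)$. By \eqref{slow}, all the points $\ga(jN)$ are within
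$Cin(n\ep(n))^\theta$ of $x$, and this tends to $0$ as $n\to\infty$. So for large
$n$ we have $\int_\ga\fui\ge in/C_2$, with $C_2$ independent of $i$. The action of
$\ga$ for $V_0$ is nonnegative, and therefore
\[F^V_{0,in}(x,x)\ge in\ep(n)/C_2.\]
This is a contradiction if $i>C_1C_2$.

{\em The orbit is hyperbolic.} By \eqref{slow}, condition \eqref{confined} holds
with $\eta(n)=n^{-B}$ for $B$ large. If the orbit were not hyperbolic, Lemma
\ref{neutral} would give $e(n)\ge C^{-1}n^{-4d-B}$, contrary to \eqref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $x=\ga_0(0)$, where $\ga_0$ is one of the orbits. By \eqref{state}, there are
$\lam>0$ and a multiple $N$ of the period of $\ga_0$ such that
$e(t)\le Ce^{-\lam t}$. Suppose that $\ga_0$ is not hyperbolic.

Loops of small action stay close to the projected Aubry set, whatever their length.
Indeed, any limit of points of $X$ lying on loops whose actions tend to $0$ belongs
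to that set. Its components are the given orbits, so by continuity a loop of small
action based at $x$ follows $\ga_0$. Hence, for $y$ close to $x$ and all $n=mN$,
the points $z_0,\dots,z_m$ of Lemma \ref{ends} lie in a prescribed neighborhood of
the origin.

Let $W$ be a compact local strong unstable manifold of the time $N$ map \cite{HPS}.
It is $C^1$, locally invariant and tangent to $E^u$. Change coordinates so that
$W\subset\{z^{cs}=0\}$, and choose a norm in which $P|_{E^{cs}}$ has norm less than
$e^{\lam N/4}$. If the neighborhood is small enough, then
$|z_{j+1}^{cs}|\le e^{\lam N/4}|z_j^{cs}|$, and so
\[\dist(z_m,W)\le Ce^{\lam n/4}|z_0|\le Ce^{-\lam n/4}.\]
The point $z_m$ lies over $y$. Letting $n\to\infty$, we find that the projection of
$W$ to $M$ contains a neighborhood of $x$. This is impossible, since
$\dim W\le d-1$.
\end{proof}

\begin{remark}\label{anosov}
The exceptional set in Theorem \ref{A} can be nonempty for reasons other than the
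coexistence of several hyperbolic orbits. Let $M$ be the unit tangent bundle of a
closed hyperbolic surface, $Y$ the geodesic vector field, $L=\frac12|v-Y(x)|^2$ and
$V=0$. Then $c(0)=0$, $F\ge0$, and the Aubry set is the whole graph of $Y$. Apply
the exponential mixing of the geodesic flow \cite{R} to bump functions. It gives
$\lam>0$ such that, for large $t$, any two balls of radius $e^{-\lam t}$ are joined
by an orbit of $Y$ in time $t$. So $F_{0,t}\le Ce^{-\lam t}$, and every solution
converges exponentially to the minimum of its initial value. By Theorem \ref{B},
this convergence is not uniform on any $C^\infty$ neighborhood of $V=0$.
\end{remark}

\begin{thebibliography}{HPS}
\bibitem[B1]{B1} P. Bernard, Connecting orbits of time dependent Lagrangian
systems, Ann. Inst. Fourier 52 (2002), 1533--1568.
\bibitem[B2]{B2} P. Bernard, The dynamics of pseudographs in convex Hamiltonian
systems, J. Amer. Math. Soc. 21 (2008), 615--669.
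\bibitem[BZ]{BZ} J. Bochi, Y. Zhang, Ergodic optimization of prevalent
super-continuous functions, Int. Math. Res. Not. (2016), 5988--6017.
\bibitem[CZ]{CZ} Q. Chen, Z.-X. Zhu, Hyperbolic periodic orbits and optimal $1/t$
convergence of the Lax-Oleinik semigroup, arXiv:2611.03505.
\bibitem[CI]{CI} G. Contreras, R. Iturriaga, Convex Hamiltonians without conjugate
points, Ergodic Theory Dynam. Systems 19 (1999), 901--952.
\bibitem[CIS]{CIS} G. Contreras, R. Iturriaga, H. S\'anchez-Morgado, Weak solutions
of the Hamilton-Jacobi equation for time periodic Lagrangians, preprint.
\bibitem[DST]{DST} J. Du, X. Su, P. Thieullen, $C^2$-generic periodicity and
hyperbolicity of Aubry sets, arXiv:2612.20702.
\bibitem[F]{F} A. Fathi, Sur la convergence du semi-groupe de Lax-Oleinik, C. R.
Acad. Sci. Paris S\'er. I Math. 327 (1998), 267--270.
\bibitem[HKL]{HKL} Z. Hao, I. Koval, Z. Li, Prevalence of the periodicity of
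maximizing measures, arXiv:2611.34744.
\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, Invariant manifolds, Lecture Notes
in Math. 583, Springer, 1977.
\bibitem[HSY]{HSY} B. Hunt, T. Sauer, J. Yorke, Prevalence: a translation-invariant
``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992),
217--238.
\bibitem[IS]{IS} R. Iturriaga, H. S\'anchez-Morgado, Hyperbolicity and exponential
convergence of the Lax-Oleinik semigroup, J. Differential Equations 246 (2009),
1744--1753.
\bibitem[KZ]{KZ} K. Khanin, K. Zhang, Hyperbolicity of minimizers and regularity of
viscosity solutions for random Hamilton-Jacobi equations, arXiv:1201.3381.
\bibitem[Ma]{Ma} R. Ma\~n\'e, Generic properties and problems of minimizing
measures of Lagrangian systems, Nonlinearity 9 (1996), 273--310.
\bibitem[M]{M} J. Mather, Action minimizing invariant measures for positive
definite Lagrangian systems, Math. Z. 207 (1991), 169--207.
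\bibitem[R]{R} M. Ratner, The rate of mixing for geodesic and horocycle flows,
Ergodic Theory Dynam. Systems 7 (1987), 267--288.
\bibitem[S]{S} H. S\'anchez-Morgado, Hyperbolicity and exponential long-time
convergence for space-time periodic Hamilton-Jacobi equations, Proc. Amer. Math.
Soc. 143 (2015), 731--740; arXiv:1205.2039.
\bibitem[SZZ]{SZZ} A. Sorrentino, J. Zhang, S. Zhu, Statistical regularity and
linear response of Mather measures for Tonelli Lagrangian systems,
arXiv:2603.11576.
\bibitem[W]{W} K. Wang, Exponential convergence to time-periodic viscosity
solutions in time-periodic Hamilton-Jacobi equations, Chinese Ann. Math. Ser. B 39
(2018), 69--82.
\bibitem[WY]{WY} K. Wang, J. Yan, The rate of convergence of new Lax-Oleinik type
operators for time-periodic positive definite Lagrangian systems, arXiv:1109.3327.
\end{thebibliography}
\end{document}
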